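\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Steep surface waves, eddies in the air and the partition of viscous dissipation between air and water}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two-dimensional simulations of breaking wave trains by Iafrati, Babanin and Onorato showed that the air dissipates about three times as much energy as the water. In this Letter the partition is bounded analytically, from the full two-phase Navier-Stokes equations in two or three dimensions. The surface may be steep or overturning, provided that it stays regular, and the air flow may be separated or turbulent. We prove lower and upper bounds on the dissipation in the air. We then show that the ratio of the dissipation in the water to that in the air is bounded, up to a constant, by the law of linear theory corrected by explicit powers of the boundary layer Reynolds number. For a sufficiently light gas moving at bounded speed, the gas dissipates more than the liquid by a factor that grows at least as $Re^{2/5}$. No breaking is needed.
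\end{abstract}

\maketitle

The viscous damping of surface gravity waves is among the oldest problems of hydrodynamics. In deep water, a wave of amplitude $A_0$, wave number $k_0$ and frequency $\omega_0$ loses energy at the rate $2\mu_wk_0A_0^2\omega_0^2$ per unit area through the strain of its irrotational motion \cite{lamb}. The air adds a second mechanism, because the potential flows on the two sides of the surface slide over each other. The linear problem was solved by Harrison \cite{harrison} and Dore \cite{dore}. A Stokes layer in the air dissipates at the rate $A_0^2\omega_0^2(2\varrho_a\mu_a\omega_0)^{1/2}$, and the layer in the water dissipates a fraction $\beta$ of this, where
\[
r=\frac{\varrho_a}{\varrho_w},\quad m=\frac{\mu_a}{\mu_w},\quad \beta=\sqrt{rm},\quad Re=\frac{\varrho_a\omega_0}{\mu_ak_0^2}.
\]
For air and water $r=1.25\times10^{-3}$, $m=0.018$ and $\beta=4.7\times10^{-3}$. The energies dissipated in the two fluids by an infinitesimal wave are thus in the ratio
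\begin{equation}\label{linear}
\frac{E_w}{E_a}\simeq\beta+\frac{\sqrt2}{m\,Re^{1/2}}.
\end{equation}

For steep waves the evidence is numerical. Iafrati, Babanin and Onorato \cite{ibo13,ibo14} followed the modulational instability through breaking, in two dimensions and without wind. They found that the air separates from the crests and rolls up into dipoles, and that $E_a\simeq3E_w$ at a wavelength of 0.6 m, where (\ref{linear}) gives $E_a\simeq E_w$. Wind was added in \cite{idv}. Recent simulations of nonbreaking waves locate most of the dissipation in a thin layer of air \cite{izawa}, whereas for plunging breakers in three dimensions the air accounts for about 5\% or less of the energy budget \cite{mostert}. The observed decay of swell has been attributed to a turbulent boundary layer in the air \cite{ardhuin}, which has been computed with closure models \cite{perignon}.

To our knowledge, no bound on the partition has been derived from the nonlinear equations. The closest rigorous results concern one fluid and a rigid wall. Upper bounds on the dissipation follow from thin background flows \cite{dc}, and Kato used a similar device for the inviscid limit \cite{kato}. Vasseur and Yang controlled the averaged wall stress by the power $2/3$ of the dissipation \cite{vy}. Kelliher showed that the enstrophy must diverge when the Euler flow slips \cite{kelliher}. We first carry such estimates over to a moving interface and obtain from them a quantitative lower bound on $E_a$. We then prove our main result, a nonlinear counterpart of (\ref{linear}).

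We consider two incompressible fluids, labelled $j=a,w$, in a horizontally periodic domain of dimension two or three, with flat free-slip top and bottom. Lengths are measured in units of $1/k_0$, times in $1/\omega_0$, velocities in $A_0\omega_0$ and densities in $\varrho_a$. With $\nu=1/Re$ we then have $\varrho_a=1$, $\varrho_w=1/r$, $\mu_a=\nu$ and $\mu_w=\nu/m$. We take $r\le m\le1$, $\nu\le1$ and steepness $\epsilon=k_0A_0\le1$. The equations are
\begin{equation}\label{ns}
\varrho_jDu=-\nabla p+2\mu_j\nabla\cdot e(u),\qquad\nabla\cdot u=0,
\end{equation}
where $D=\partial_t+\epsilon u\cdot\nabla$, $e(u)$ is the rate of strain and gravity is included in $p$. The interface $\Gamma(t)$ moves with the fluid. Velocity and tangential stress are continuous across it. The condition on the normal stress is never used, so surface tension or an applied pressure may be present. We study solutions that are smooth on each side of $\Gamma$ for $0<t\le T$ and continuous in $H^1$ at $t=0$. It is convenient to set
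\[
R=\epsilon^2Re,\qquad P=(1+R)^{1/2},\qquad E_0=Re^{-1/2}.
\]
Here $R$ is the Reynolds number of the oscillatory boundary layer, and $E_0$ is the laminar scale of the dissipation in the air.

In each fluid we write $u=v_j+q_j$, where $v_j$ is the potential flow with the same normal velocity as $u$ on the boundary. Its potential is periodic, except that $v_a$ may include a constant horizontal wind. The remainder $q_j$ contains the boundary layers and all the eddies. On $\Gamma$,
\begin{equation}\label{slip}
q_a-q_w=s,\qquad s=v_w-v_a .
\end{equation}
For a given wind, the fields $v_j$ and the slip $s$ are determined by the history of the surface. We assume that this history has two properties, for some number $M\ge1$.

i) The surface is regular. There are diffeomorphisms $X_t$ from a fixed slab, with periodic coordinates $\xi$ and $-1\le z\le1$, onto the domain, which take $z>0$ to the air and $z<0$ to the water. Write $\partial_tX_t=\epsilon\,b\circ X_t$. Then $X_t$, $X_t^{-1}$, $b$ and $v_j$ are bounded by $M$ in $C^4$, in space and time.

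ii) There is slip: $\int_0^T\!\int_\Gamma|s|^2\ge1/M$.

The surface need not be a graph. For a gentle progressive wave in still air, $|s|$ is about twice the horizontal orbital speed. No bound on the derivatives of $q_j$ is assumed for $t>0$. All constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $M$, $T$ and the domain. In particular they are independent of $\epsilon$, $Re$, $r$ and $m$.

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the $L^2$ product and norm in one fluid, by $\|\cdot\|_k$ the $H^k$ norm, and by $\|\cdot\|_\Gamma$ the $L^2$ norm on the interface. The eddy energies and the dissipation rates are
\[
K_j=\tfrac12\varrho_j\|q_j\|^2,\qquad\dot E_j=2\mu_j\|e(u)\|^2 .
\]
We put $E_j=\int_0^T\dot E_j\,dt$, $K=K_a+K_w$, $K_{\max}=\max_tK$ and
\[
N=1+\|q_a\|_1,\quad G=\nu\!\int_0^T\!N^2dt,\quad I=K(0)+\mu_w .
\]

Three elementary facts will be used. Call a field admissible if it is divergence free and tangent to the boundary of its fluid, as $q_j$ is. First, multiply (\ref{ns}) by admissible fields $f_j$ with $f_a=f_w$ on $\Gamma$. The pressure and the gradient $\partial_tv_j+\epsilon v_j\cdot\nabla v_j$ drop out, and the tangential stresses cancel, so that
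\begin{equation}\label{weak}
\sum_j\big[\varrho_j(Dq_j+\epsilon q_j\!\cdot\!\nabla v_j,f_j)+2\mu_j(e(u),e(f_j))\big]=0 .
\end{equation}

Second, we have the trace inequality $\|f\|_\Gamma^2\lesssim\|f\|\,\|f\|_1$. For admissible $f$, integration by parts gives $2\|e(f)\|^2=\|\nabla f\|^2+O(\|f\|_\Gamma^2)$, and hence Korn's inequality $\|f\|_1\lesssim\|e(f)\|+\|f\|$. Since $r\mu_w\le1$ and $(r/\mu_w)^{1/2}=\beta/E_0$, it follows that
\begin{gather}
\dot E_a\lesssim\nu N^2\lesssim\dot E_a+\nu(1+K_a),\label{korn}\\
\|q_w\|_\Gamma^2\lesssim\frac{\beta}{E_0}K_w^{1/2}(\dot E_w+\mu_w+K_w)^{1/2}.\label{tracew}
\end{gather}

Third, a field $f$ is represented on the slab by its Piola transform $\hat f$, defined by $f\circ X_t=(\nabla X_t)\hat f/\det\nabla X_t$. This transform preserves admissibility. Let $\mathcal Lf$ be the field represented by $\partial_t\hat f$. Explicitly, $\mathcal Lf=\partial_tf+\epsilon(b\cdot\nabla f-f\cdot\nabla b+f\,\nabla\cdot b)$, so that
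\begin{equation}\label{DL}
Df=\mathcal Lf+\epsilon(u-b)\cdot\nabla f+\epsilon\,O(|f|).
\end{equation}

We look first at the air and at the eddies it contains.

{\it Theorem 1. There is $c_0>0$ such that, if $\nu\le c_0$ and $I\le\min\{M,c_0/\beta\}E_0$, then
\begin{gather}
\min\{P^{-1/5},\beta^{-3/2}P^{-1/2}\}\lesssim\frac{E_a}{E_0}\lesssim P,\label{air}\\
E_a\gtrsim(\epsilon^2+\nu)^{-1/4}K_{\max}^{3/2}.\label{dipole}
\end{gather}}

The hypothesis requires a large Reynolds number and an initial eddy energy at most of the order of that of a Stokes layer. The minimum in (\ref{air}) equals $(1+R)^{-1/10}$ whenever $1+R\le\beta^{-10}$, which is about $10^{23}$ for air and water.

{\it Proof.} We use a corrector of Kato's type. Fix a smooth function $\chi$ with $\chi(0)=0$ and $\chi'(0)=1$ that vanishes beyond $1/2$. For $0<\delta\le1$ define $\Phi_\delta$ in the air by
\begin{equation}\label{corr}
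\hat\Phi_\delta=\big(\chi'(z/\delta)\,\hat s,\;-\delta\chi(z/\delta)\,\nabla_\xi\cdot\hat s\big),
\end{equation}
where $\hat s(\xi,t)$ is the horizontal field that represents $s$. The corrector is admissible, equals $s$ on $\Gamma$ and is supported in $z<\delta$. Both $\Phi_\delta$ and $\mathcal L\Phi_\delta$ are bounded, and $\|\Phi_\delta\|_1\lesssim\delta^{-1/2}$.

Let $\Sigma$ be the field represented by $(\hat s,0)$. The function $(v_a-b)\cdot\nabla z$ vanishes on $\Gamma$ and is therefore $O(z)$. By (\ref{DL}), inside the layer,
\[
D\Phi_\delta=\frac\epsilon\delta\,\chi''(z/\delta)\,(q_a\cdot\nabla z)\,\Sigma+O(1+|q_a|).
\]
Write $\hat q_a=(\hat q_\xi,\hat q_z)$ and $\sigma=(q_a\cdot\Sigma)\circ X_t$. The first term contributes $\epsilon\delta^{-1}\iint\chi''\hat q_z\sigma\,d\xi\,dz$ to $(q_a,D\Phi_\delta)$. By incompressibility,
\[
\int\hat q_z\sigma\,d\xi=-\int_0^z\!dz'\!\int\nabla_\xi\cdot\hat q_\xi(\xi,z')\,\sigma(\xi,z)\,d\xi .
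\]
On every horizontal plane the traces of $\hat q_\xi$ and $\sigma$ have $H^{1/2}$ norm $O(N)$, so this integral is $O(zN^2)$. This step needs no information on the tangential velocity of the water. We conclude that
\[
|(q_a,D\Phi_\delta)|\lesssim\epsilon\delta N^2+\delta+K_a .
\]

By (\ref{slip}) we may take $f_a=q_a-\Phi_\delta$ and $f_w=q_w$ in (\ref{weak}). We use $(Dq_a,\Phi_\delta)=\frac d{dt}(q_a,\Phi_\delta)-(q_a,D\Phi_\delta)$ and $2\mu_j(e(u),e(q_j))\ge\frac12\dot E_j-C\mu_j$. The result is
\begin{multline*}
\frac d{dt}\big[K-(q_a,\Phi_\delta)\big]+\tfrac12(\dot E_a+\dot E_w)\\
\lesssim K+\mu_w+\delta+\epsilon\delta N^2+\nu\delta^{-1/2}N .
\end{multline*}
Since $|(q_a,\Phi_\delta)|\le K/2+C\delta$, Gronwall's lemma gives
\[
K_{\max}+E_a+E_w\lesssim I+\delta+\frac{\epsilon\delta G}{\nu}+\Big(\frac{\nu G}\delta\Big)^{1/2}.
\]
Let $\lambda$, $g$, $i$ and $d$ denote $I+K_{\max}+E_a+E_w$, $G$, $I$ and $\delta$, each divided by $E_0$. For every $0<d\le1$ we then have
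\begin{equation}\label{master}
\lambda\lesssim i+d(1+Pg)+(g/d)^{1/2}.
\end{equation}

We make two choices of $d$. By (\ref{korn}), $g\lesssim\lambda$. Taking $d=c/P$ with $c$ small, we obtain $\lambda\lesssim1+(P\lambda)^{1/2}$. Thus $\lambda\lesssim P$, which is the upper bound in (\ref{air}). Taking instead $d=g^{1/3}(1+Pg)^{-2/3}\le1$, we obtain
\begin{equation}\label{third}
\lambda\lesssim i+F,\qquad F=(g+Pg^2)^{1/3}.
\end{equation}

The slip must be taken up by one fluid or the other. Property ii), together with (\ref{slip}), the trace inequality and (\ref{tracew}), gives
\[
1\lesssim\int_0^T\big(\|q_a\|_\Gamma^2+\|q_w\|_\Gamma^2\big)dt\lesssim(\lambda g)^{1/2}+\beta\lambda .
\]
Insert (\ref{third}). If $c_0$ is small, the term $\beta i\le c_0$ is absorbed on the left. Therefore either $g(1+F)\gtrsim1$ or $\beta F\gtrsim1$. In the first case $g^3+g^4+Pg^5\gtrsim1$, so $g\gtrsim P^{-1/5}$. In the second, $g\gtrsim\min\{\beta^{-3},\beta^{-3/2}P^{-1/2}\}$. Hence $g$ obeys the lower bound in (\ref{air}).

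In particular $g\gtrsim P^{-1/2}$. Since $PE_0=(\epsilon^2+\nu)^{1/2}\le\sqrt2$, we have $G\gtrsim\nu^{3/4}$ and $K_{\max}\lesssim1$. Now (\ref{korn}) gives $G\lesssim E_a+\nu$, so for small $c_0$
\begin{equation}\label{GE}
G\lesssim E_a .
\end{equation}
This completes (\ref{air}). Finally, $g\gtrsim P^{-1/2}$ implies $1+g\lesssim Pg^2$. Then (\ref{third}) reads $\lambda^3\lesssim Pg^2$, which yields (\ref{dipole}). $\square$

Inequality (\ref{dipole}) relates the two phenomena reported in \cite{ibo13}. If a regular surface launches dipoles whose energy does not vanish with the viscosity, then the dissipation in the air does not vanish either. Inequality (\ref{air}) holds whether or not dipoles form. For fixed fluids and $K(0)=o(E_0)$ it gives $E_a\gtrsim Re^{-3/4}$, while the irrotational motion of the water dissipates only $O(\mu_w)$. The quotient of the two diverges at least as $Re^{1/4}$.

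It remains to bound all of the dissipation in the water, including that of the eddies which the air stress drives beneath the surface. The energy balance used above does not tell us how the work done by the slip is divided between the fluids. Let $U$ be the larger of 1 and the maximum speed of the air over $0\le t\le T$, in units of $A_0\omega_0$.

{\it Theorem 2. In the setting of Theorem 1, suppose that $q_w(0)=0$, $\nu N(0)^2\le ME_0$ and $\beta UP\le1$. Then
\begin{equation}\label{main}
\frac{E_w}{E_a}\lesssim\beta\,U(1+R)^{1/2}+\frac{(1+R)^{1/10}}{m\,Re^{1/2}} .
\end{equation}}

The water thus starts from a potential flow, as in \cite{ibo13}, and the initial shear in the air is at most that of a Stokes layer in mean square.

{\it Proof.} The idea is to remove from the energy balance the part of the air flow that is smooth on a small scale $\delta$. This part is defined by a differential filter, of the kind used in large eddy simulation \cite{germano}, with a no-slip condition on $\Gamma$. Set
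\[
\eta=\beta UP\le1,\qquad\delta^2=\frac{\beta\nu}{UP},
\]
so that
\begin{equation}\label{scales}
\frac{\delta^2}\nu\le\beta,\qquad\Big(\frac{\epsilon U\delta}\nu\Big)^2\le\eta,\qquad\frac\nu{\delta\sqrt\eta}=\frac{E_0}\beta .
\end{equation}
Let $S=\Phi_1$ be the corrector (\ref{corr}) of unit thickness. Both $S$ and $\mathcal LS$ are admissible and bounded in $H^1$. The field $y=q_a-S$ equals $q_w$ on $\Gamma$, and $\|y\|_1\lesssim N$. With $a(f,f')=2(e(f),e(f'))$ in the air, define
\begin{equation}\label{J}
J(t)=\min_\psi\tfrac12\big[\|y-\psi\|^2+\delta^2a(\psi,\psi)\big],
\end{equation}
where $\psi$ ranges over the admissible $H^1$ fields that vanish on $\Gamma$. For these fields $a(\psi,\psi)=\|\nabla\psi\|^2\gtrsim\|\psi\|_1^2$. From now on $\psi$ is the unique minimizer and $h=y-\psi$.

The minimizer solves the Stokes problem $-\Delta\psi+\nabla\pi=h/\delta^2$, with no slip on $\Gamma$ and free slip at the top. Reflection in the top turns this into a Dirichlet problem in a uniformly smooth domain. There the $H^2$ norm of the solution is bounded by a constant times the $L^2$ norm of the force \cite{cattabriga}. Hence $\|\psi\|_2\lesssim\delta^{-2}\|h\|$. Let $\tau=2\nu e(\psi)n$ on $\Gamma$, where $n$ points out of the air. The trace inequality and integration by parts give
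\begin{gather}
\|\tau\|_\Gamma^2\lesssim\nu^2\delta^{-2}\|\psi\|_1\|h\|,\label{tau}\\
\nu a(\psi,f)=\frac\nu{\delta^2}(h,f)+\int_\Gamma\tau\cdot f\label{green}
\end{gather}
for every admissible $f\in H^1$.

On the slab, (\ref{J}) is the minimum of a coercive quadratic functional over a fixed space. Its time derivative can therefore be computed with $\hat\psi$ held fixed. The coefficients of the functional have time derivatives $O(\epsilon)$, and so
\begin{equation}\label{Jdot}
\dot J=(\mathcal Ly,h)+O(J).
\end{equation}
Since $h=q_w$ on $\Gamma$, we may take $f_a=h$ and $f_w=q_w$ in (\ref{weak}). By (\ref{DL}) and (\ref{Jdot}),
\begin{multline}\label{bal}
\dot J+\dot K_w+\tfrac12\dot E_w+\nu a(u,h)\\
\lesssim J+K_w+\mu_w+\epsilon UN\|h\|+|(\mathcal LS,h)| .
\end{multline}

We estimate the terms that contain $h$ by means of
\[
B=\tfrac12\nu a(h,h)+\nu\delta^{-2}\|h\|^2 .
\]
Split $u=(v_a+S)+\psi+h$ and use (\ref{green}) with $f=h$. This gives
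\[
\nu a(u,h)\ge B-C\nu-\|\tau\|_\Gamma\|q_w\|_\Gamma .
\]
Next, (\ref{green}) with $f=\mathcal LS$ and the first relation in (\ref{scales}) give
\[
|(\mathcal LS,h)|\lesssim\delta^2\|\psi\|_1+\beta\|\tau\|_\Gamma\lesssim J+\nu+\beta\|\tau\|_\Gamma .
\]
The second relation in (\ref{scales}) gives
\[
\epsilon UN\|h\|\le(\eta\nu N^2)^{1/2}B^{1/2}.
\]
For the stress, Korn's inequality yields $\nu\|h\|_1^2\lesssim B$, and thus $\nu\|\psi\|_1^2\lesssim\nu N^2+B$. By (\ref{tau}), the third relation in (\ref{scales}) and $\eta\le1$,
\[
\|\tau\|_\Gamma^2\lesssim\frac\nu\delta(\nu N^2+B)^{1/2}B^{1/2}\lesssim\frac{E_0}\beta\big(\eta\nu N^2+B\big).
\]
We insert these four estimates in (\ref{bal}) and absorb $B$ on the left by Young's inequality:
\begin{multline*}
\dot J+\dot K_w+\tfrac12\dot E_w\lesssim J+K_w+\mu_w+\eta\nu N^2\\
+\beta E_0+\frac{E_0}\beta\|q_w\|_\Gamma^2 .
\end{multline*}
By (\ref{tracew}), the last term is at most an arbitrarily small multiple of $\dot E_w$ plus $C(K_w+\mu_w)$. The scale $\delta$ was chosen to make this so.

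At $t=0$ we have $K_w=0$, and $y$ vanishes on $\Gamma$. The choice $\psi=y$ in (\ref{J}) then shows that $J(0)\lesssim\delta^2N(0)^2\lesssim\beta E_0$. Gronwall's lemma gives
\[
E_w\lesssim\mu_w+\beta E_0+\eta G .
\]
Since $P\le1/\beta$, Theorem 1 gives $E_0\lesssim P^{1/5}E_a$. Together with (\ref{GE}), this implies $\beta E_0+\eta G\lesssim\eta E_a$. It also implies $\mu_w=E_0/(m\,Re^{1/2})\lesssim P^{1/5}E_a/(m\,Re^{1/2})$, and (\ref{main}) follows. $\square$

{\it Discussion -} The bound (\ref{main}) has the same two terms as the linear law (\ref{linear}), and for bounded $R$ and $U$ it agrees with that law up to a constant. For large $R$ it limits the effect that separation, dipoles and turbulence can have on the partition. It holds in three dimensions and with a uniform wind, two extensions that were left open in \cite{ibo13}.

The bound also shows that the factor of three found there is not a limiting value. Fix the steepness and the viscosity ratio, and let $Re\to\infty$ with $r\le Re^{-9/5}$ and with $M$ and $U$ bounded. Both terms in (\ref{main}) are then at most of order $Re^{-2/5}$. Hence $E_a/E_w$ grows at least as $Re^{2/5}$, however small the viscosity of the gas is compared with that of the liquid. In this limit a measurement made in the liquid alone sees a vanishing fraction of the dissipation, although the wave never breaks.

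The results have definite limits. The regularity of the surface is assumed, not derived, so they stop before a jet hits the water and do not cover the entrainment stage simulated in \cite{ibo13,mostert}. The constants grow with $M$ and $T$, and we have not evaluated them. We therefore obtain scaling laws, but no numerical value of $E_a/E_w$ for a given wave. In particular we do not recover the factor of three: for the 0.6 m wave $Re\simeq6400$, and the second term in (\ref{main}) is of order one. For air and water Theorem 2 also requires $U^2(1+R)\le\beta^{-2}\simeq4\times10^4$. Beyond that value Theorem 1 still applies, but the partition remains an open question.

\end{document}
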